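\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\bT}{\mathbb{T}}
\newcommand*{\bR}{\mathbf{R}}
\newcommand*{\bC}{\mathbf{C}}
\newcommand*{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\capacity}{cap}
\DeclareMathOperator{\interior}{Int}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the higher order Markov inequality
on subsets of the period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalmykov and Nagy found the asymptotically best constant in Markov's
inequality for higher derivatives of trigonometric polynomials on a compact
set satisfying an interval condition. We give a short proof of their theorem,
including its sharpness. The proof works on the given set directly and uses
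neither approximating sets nor fast decreasing polynomials.

Classification (MSC 2020): 41A17, 42A05, 30C10
\end{abstract}

\section{Introduction}

Write $\|\cdot\|_X$ for the supremum norm on $X$, and let $P$ be an algebraic
polynomial of degree at most $n$. Inside $[-1,1]$ its derivative is controlled
by Bernstein's inequality
\[
|P'(x)|\le \frac{n}{\sqrt{1-x^2}}\,\|P\|_{[-1,1]},
\]
while up to the endpoints the inequality of V.~Markov gives
\[
\|P^{(k)}\|_{[-1,1]}\le \frac{n^{2k}}{(2k-1)!!}\,\|P\|_{[-1,1]}.
\]
Videnskii obtained inequalities of both kinds for the first derivative of a
trigonometric polynomial on an interval shorter than the period. These results
and their extensions are surveyed in \cite{survey}.

On more general sets the best constants come from the equilibrium measure.
Totik \cite{Totik2001} determined the asymptotic Markov factors of a finite
union of intervals. Compact sets satisfying the interval condition
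\eqref{interval} were treated in \cite{KNTSchur} for algebraic polynomials and
in \cite{Kalmykov} for trigonometric ones. Totik and Zhou \cite{TZ} settled
the case of higher derivatives of algebraic polynomials. The trigonometric
counterpart, Theorem~\ref{thm:Markov} below, is the main result of Kalmykov
and Nagy \cite{KN}. Their proof passes through five cases of increasing
generality. It uses V.~Markov's and Videnskii's inequalities, the density of
polynomial inverse images (T-sets), symmetrization, Ancona's theorem, and fast
decreasing polynomials with prescribed zeros, which they construct with the
Poincar\'e--Miranda theorem.

Our aim is a proof that needs none of these tools. Near an endpoint $a$ we
substitute $t=a-z^2$. The Bernstein--Walsh lemma then says that a polynomial
grows locally like a function of exponential type, so one contour integral
bounds its $2k$-th derivative in $z$. Rolle's theorem turns this into the
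sharp bound for the $k$-th derivative in $t$, at $a$ and at all nearby points
at once. For sharpness we take the polynomial that is largest at a point of
the gap next to $a$, and show that after rescaling it tends to a cosine.

Several of the ingredients have a history. The quadratic substitution was used
for Markov's inequality on a Jordan arc in \cite{TotikArc,KNTRational}, in
combination with Fa\`a di Bruno's formula and a higher order Bernstein
inequality; see \cite{survey}. Lemma~\ref{lem:local} comes from truncating the
classical interpolation formula behind Bernstein's inequality
\cite[Chapter~11]{Boas}, and it is an elementary relative of Tao's local
Bernstein inequality \cite{Tao}. Our extremal polynomials are trigonometric
versions of residual polynomials. Their alternation property goes back to
Akhiezer, and for this property and the comparison with Fekete polynomials we
follow Christiansen, Simon and Zinchenko \cite{CSZ}. Closest to our sharpness
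argument is the work of Buchecker and Eichinger \cite{BE}, who use comb
mappings to find the scaling limits of Chebyshev polynomials at an endpoint of
a real set, continuing Lubinsky's work on interior points. They obtain a whole
family of limits, because the inverse image of $[-1,1]$ may enter the adjacent
gap. Maximizing at a point of that gap rules this out, and then the reflection
principle is enough.

Section~\ref{sec:background} collects the textbook facts from potential theory
that we use. Section~\ref{sec:proof} contains two lemmas, the theorem, and its
form for algebraic polynomials on the unit circle. In
Section~\ref{sec:Bernstein} the higher order Bernstein-type inequality of
\cite{KN} is obtained as a by-product.

\section{Notation, background}
\label{sec:background}

Throughout, $E\subset(-\pi,\pi)$ is a compact set with nonempty interior
$\interior E$, and $E_\bT=\{e^{it}:t\in E\}$. No regularity of $E$ is assumed.
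Let $\nu$ be the equilibrium measure of $E_\bT$, and for $t\in\interior E$ let
$\omega(t)$ be its density with respect to arc length at $e^{it}$. The set $E$
satisfies the \emph{interval condition} at $a$ if, for some $\rho>0$,
\begin{equation}\label{interval}
[a-2\rho,a]\subset E,\qquad (a,a+2\rho)\cap E=\emptyset .
\end{equation}
In that case we put
\[
\Omega=\Omega(E_\bT,e^{ia})
=\lim_{t\uparrow a}\sqrt{|e^{it}-e^{ia}|}\,\omega(t)
=\lim_{t\uparrow a}\sqrt{a-t}\,\omega(t).
\]
We shall see in \eqref{edge} that this limit exists and is positive and
finite.

The Green function of the domain $\overline{\bC}\setminus E_\bT$ with pole at
infinity is
\[
g(z)=\int\log|z-\zeta|\,d\nu(\zeta)-\log\capacity E_\bT .
\]
We use three of its properties; see \cite{Ransford}, Sections 4.2 and 4.4 for
the first, and Theorems 5.5.2 and 5.5.7 for the other two.
\begin{itemize}
\item[(a)] $g$ is nonnegative, is positive and harmonic in
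$\bC\setminus E_\bT$, and tends to $0$ at every point of a nondegenerate
subarc of $E_\bT$.
\item[(b)] (Bernstein--Walsh lemma.) If $P$ is an algebraic polynomial of
degree at most $n$, then $|P(z)|\le e^{ng(z)}\|P\|_{E_\bT}$ for all $z\in\bC$.
\item[(c)] The Fekete polynomials $q_n$ of $E_\bT$, $\deg q_n=n$, satisfy
$(|q_n(z)|/\|q_n\|_{E_\bT})^{1/n}\to e^{g(z)}$ for all
$z\in\bC\setminus E_\bT$.
\end{itemize}
We also use the reflection principle in the following form.
\begin{itemize}
\item[(R)] Let $u$ be positive and harmonic in the upper half of a disc
centred on $\bR$, and let $u$ tend to $0$ on the diameter. Then
$u=\im\phi$, where $\phi$ is analytic in the whole disc, and $\phi$ is real
with $\phi'>0$ on the diameter.
\end{itemize}

\subsection{The Green function in the angle variable}

For complex $t$ put
\[
G(t)=2g(e^{it})+\im t
=2\int\log\Bigl|2\sin\frac{t-s}{2}\Bigr|\,d\nu(e^{is})-2\log\capacity E_\bT .
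\]
The second expression shows that $G(\bar t)=G(t)$. Hence, by (a), $G$ is
positive and harmonic off $E+2\pi\bZ$. A trigonometric polynomial $T$ of
degree at most $n$ has the form $e^{-int}P(e^{it})$ with $\deg P\le 2n$, so
(b) gives
\begin{equation}\label{BW}
|T(t)|\le e^{nG(t)}\|T\|_E,\qquad t\in\bC .
\end{equation}

By (a) and (R), $G$ is smooth up to $\interior E$ from either side, with
positive normal derivative. Its distributional Laplacian there is the jump
$2\,\partial_yG(t+i0)\,dt$ of that derivative. By the integral formula, the
Laplacian is also $4\pi\,d\nu(e^{it})$. Therefore
\begin{equation}\label{density}
\partial_yG(t+i0)=2\pi\omega(t)>0,\qquad t\in\interior E .
\end{equation}
By uniform continuity of $\partial_yG$, for every compact
$E_0\subset\interior E$ and every $\varepsilon>0$ there is a $\delta>0$ such
that
\begin{equation}\label{inner}
G(z)\le(1+\varepsilon)\,2\pi\omega(t)\,|\im z|,\qquad
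t\in E_0,\quad |z-t|<\delta .
\end{equation}

Now assume \eqref{interval}. Fix $r>0$ so small that the disc $|t-a|<r^2$
meets $E+2\pi\bZ$ exactly in $(a-r^2,a]$. Let $D=\{|z|<r\}$ and
$D^+=\{z\in D:\im z>0\}$. The map $z\mapsto a-z^2$ takes $D^+$ onto the former
disc slit along $(a-r^2,a]$, and it takes the diameter $(-r,r)$ onto the slit.
By (a) and (R) there is an analytic function $\phi$ in $D$, real on the
diameter, such that
\begin{equation}\label{phi}
G(a-z^2)=\im\phi(z)\quad(z\in D^+),\qquad \phi(0)=0 .
\end{equation}
Taking normal derivatives at $x\in(0,r)$ and using \eqref{density}, we find
$\phi'(x)=4\pi x\,\omega(a-x^2)$. Letting $x\to0$ gives
\begin{equation}\label{edge}
c:=\phi'(0)=4\pi\Omega>0 .
\end{equation}

\section{The new proof}
\label{sec:proof}

\subsection{A local Bernstein-type inequality}

\begin{lemma}\label{lem:local}
Let $x\in\bR$ and $\lambda,\delta>0$. Suppose that $F$ is analytic and
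satisfies $|F(z)|\le e^{\lambda|\im z|}$ in the disc $|z-x|<\delta$. Then for
each fixed $m\ge1$
\[
|F^{(m)}(x)|\le(1+o(1))\,\lambda^m\qquad\text{as }\lambda\delta\to\infty,
\]
where $o(1)$ depends only on $m$ and $\lambda\delta$.
\end{lemma}

\begin{proof}
After translating and scaling, $x=0$ and $\lambda=1$. Let $N$ be a positive
integer with $5mN<\delta$, and let $\Gamma$ be the boundary of the square with
vertices $N\pi(\pm1\pm i)$. On $\Gamma$ we have $N\pi\le|z|<5N$ and
$|\cos z|\ge e^{|\im z|}/3$. Put $x_j=(j+\frac12)\pi$. For $|w|<\delta-5N$ the
residue theorem gives
\[
F'(w)=\sum_{|x_j|<N\pi}\frac{(-1)^jF(w+x_j)}{x_j^2}
+\frac1{2\pi i}\int_\Gamma\frac{F(w+z)}{z^2\cos z}\,dz .
\]
Since $\sum_{j\in\bZ}x_j^{-2}=1$ and $\Gamma$ has length $8N\pi$,
\[
|F'(w)|\le\Bigl(1+\frac{12}{\pi^2N}\Bigr)e^{|\im w|}
\le\Bigl(1+\frac2N\Bigr)e^{|\im w|}.
\]
Thus $F'/(1+2/N)$ satisfies the hypothesis in a disc whose radius is smaller
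by $5N$. After $m$ such steps we get $|F^{(m)}(0)|\le(1+2/N)^m$. The largest
admissible $N$ tends to infinity with $\delta$.
\end{proof}

\subsection{Extremal polynomials for a gap}

Let $I$ be a component of $\bR\setminus(E+2\pi\bZ)$ and let $b\in I$. The real
trigonometric polynomials $T$ of degree at most $n$ with $\|T\|_E\le1$ form a
compact set. Let $U_n$ be one of them for which $T(b)$ is largest.

\begin{lemma}\label{lem:extremal}
For $n\ge1$ the polynomial $U_n$ has degree exactly $n$, and it takes no value
from $[-1,1]$ on $(\bC\setminus\bR)\cup I$. Moreover,
\begin{equation}\label{root}
\liminf_{n\to\infty}\frac1n\log U_n(b)\ge G(b).
\end{equation}
\end{lemma}

\begin{proof}
Regard
\[
A=\{t\in E:U_n(t)=1\},\qquad B=\{t\in E:U_n(t)=-1\}\cup\{b\}
\]
as subsets of the circle $\bR/2\pi\bZ$. They are compact and disjoint, so
around the circle they alternate in a finite number $2m$ of blocks (put $m=0$
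if $A$ is empty). Choose points $s_1,\dots,s_{2m}$ separating consecutive
blocks. With the right sign, the trigonometric polynomial
$S(t)=\pm\prod_{j=1}^{2m}\sin\frac{t-s_j}2$ of degree $m$ is negative on $A$
and positive on $B$. For small $\varepsilon>0$ we then have
$\|U_n+\varepsilon S\|_E\le1$ and $(U_n+\varepsilon S)(b)>U_n(b)$. Hence
$m\ge n+1$.

Take one point from each of the $2n+1$ blocks following the block of $b$. This
gives points $t_j\in E+2\pi\bZ$ with
\[
b<t_0<\dots<t_{2n}<b+2\pi,\qquad U_n(t_j)=(-1)^j .
\]
So for every $y\in(-1,1)$ the function $U_n-y$ has $2n$ zeros in
$J=[t_0,t_{2n}]$. A nonzero trigonometric polynomial of degree $d$ has at most
$2d$ complex zeros modulo $2\pi$. Therefore $\deg U_n=n$, and $U_n$ omits
$(-1,1)$ on the open set $\bC\setminus(J+2\pi\bZ)$. Being an open mapping, it
omits $[-1,1]$ there. This open set contains $\bC\setminus\bR$, and it
contains $I$ because $I\subset(t_{2n}-2\pi,t_0)$.

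Finally, for a suitable real $\theta$ the real part of
$e^{i\theta-int}q_{2n}(e^{it})/\|q_{2n}\|_{E_\bT}$, $t\in\bR$, is a competitor
whose value at $b$ is $|q_{2n}(e^{ib})|/\|q_{2n}\|_{E_\bT}$. Since
$G(b)=2g(e^{ib})$, \eqref{root} follows from (c).
\end{proof}

\subsection{The Markov-type inequality and its sharpness}

\begin{theorem}[Kalmykov and Nagy \cite{KN}]\label{thm:Markov}
Let the compact set $E\subset(-\pi,\pi)$ satisfy \eqref{interval}, and let
$k\ge1$. Every real or complex trigonometric polynomial $T$ of degree at most
$n$ satisfies
\begin{equation}\label{upper}
\|T^{(k)}\|_{[a-\rho,a]}\le(1+o(1))\,n^{2k}\,
\frac{8^k\pi^{2k}\Omega^{2k}}{(2k-1)!!}\,\|T\|_E ,
\end{equation}
where $o(1)\to0$ as $n\to\infty$, uniformly in $T$. Conversely, there are
trigonometric polynomials $U_n$ of degree $n$, $n=1,2,\dots$, with
\begin{equation}\label{lower}
|U_n^{(k)}(a)|\ge(1-o(1))\,n^{2k}\,
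\frac{8^k\pi^{2k}\Omega^{2k}}{(2k-1)!!}\,\|U_n\|_E .
\end{equation}
\end{theorem}

\begin{proof}
Since $(2k)!=2^kk!\,(2k-1)!!$, by \eqref{edge} the constant in the theorem is
\[
\frac{8^k\pi^{2k}\Omega^{2k}}{(2k-1)!!}=\frac{k!}{(2k)!}\,c^{2k}.
\]

\medskip
First step: the inequality. Let $\|T\|_E\le1$. We may suppose that $T$ is
real. Indeed, to estimate $T^{(k)}$ at a given real point, multiply $T$ by a
unimodular constant making that derivative real, and take the real part
on $\bR$.

Fix $\sigma>c$, and choose $0<\delta<r/2$ so that $|\phi'(z)|\le\sigma$ for
$|z|<2\delta$. Then $\im\phi(z)\le\sigma\im z$ in the upper half of this disc.
By \eqref{BW} and \eqref{phi}, the even function $F(z)=T(a-z^2)$ satisfies
$|F(z)|\le e^{n\sigma|\im z|}$ for $|z|<2\delta$. Lemma~\ref{lem:local} gives
\begin{equation}\label{F}
|F^{(2k)}(\xi)|\le(1+o(1))(n\sigma)^{2k},\qquad -\delta\le\xi\le\delta,
\end{equation}
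uniformly in $T$ and $\xi$.

Let $0\le x\le\delta$, and let $p$ be the $k$-th Taylor polynomial of $T$ at
$a-x^2$. The function $F(z)-p(a-z^2)$ is divisible by $(z^2-x^2)^{k+1}$, so it
has at least $2k+2$ zeros in $[-x,x]$, counted with multiplicity. By Rolle's
theorem its $2k$-th derivative vanishes at some $\xi\in[-x,x]$. But
$p(a-z^2)$ is a polynomial of degree at most $2k$ in which $z^{2k}$ has the
coefficient $(-1)^kT^{(k)}(a-x^2)/k!$. Hence
\[
T^{(k)}(a-x^2)=(-1)^k\frac{k!}{(2k)!}\,F^{(2k)}(\xi),
\]
and \eqref{F} yields
\[
\|T^{(k)}\|_{[a-\delta^2,a]}\le(1+o(1))\frac{k!}{(2k)!}\,(n\sigma)^{2k}.
\]
The rest of $[a-\rho,a]$ lies in a compact subset of $\interior E$. There
\eqref{BW}, \eqref{inner} and Lemma~\ref{lem:local} give $T^{(k)}=O(n^k)$,
uniformly in $T$. As $\sigma>c$ was arbitrary, \eqref{upper} follows.

\medskip
Second step: sharpness. Let $U_n$ be the polynomials of
Lemma~\ref{lem:extremal} for $b=a+r^2/4$. Then $U_n(b)\ge1$, because the
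constant $1$ is a competitor, and $U_n$ omits $[-1,1]$ on $(a,b]$. So $U_n>1$
on $(a,b]$, and $\|U_n\|_E\le1$ forces $U_n(a)=1$.

By Lemma~\ref{lem:extremal}, $U_n(a-z^2)$ omits $[-1,1]$ on the simply
connected domain $D^+$. The cosine is a covering map of the upper half-plane
onto $\bC\setminus[-1,1]$. Hence
\begin{equation}\label{cos}
U_n(a-z^2)=\cos\bigl(n\phi_n(z)\bigr)
\end{equation}
with $\phi_n$ analytic and $\im\phi_n>0$ in $D^+$. On the diameter the left
side has values in $[-1,1]$, so the identity
$|\cos w-1|+|\cos w+1|=2\cosh(\im w)$ shows that $\im\phi_n$ tends to $0$
there. By (R), $\phi_n$ extends analytically to $D$ and is real on the
diameter, and \eqref{cos} holds in $D$. Since $U_n(a)=1$, we may subtract a
multiple of $2\pi/n$ to have $\phi_n(0)=0$.

We claim that $\phi_n\to\phi$ locally uniformly in $D$. Let
$C_m(\cos w)=\cos mw$ be the Chebyshev polynomials. The trigonometric
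polynomial $C_m\circ U_n$ has degree $mn$ and is bounded by $1$ on $E$. So
\eqref{BW} and \eqref{phi} give
\[
\sinh(mn\im\phi_n)\le|\cos(mn\phi_n)|\le e^{mn\im\phi}\qquad\text{in }D^+ .
\]
Letting $m\to\infty$, we see that $h_n=\im(\phi-\phi_n)$ satisfies
$0\le h_n\le\im\phi$ in $D^+$. Since $h_n(\bar z)=-h_n(z)$, the harmonic
functions $h_n$ form a normal family in $D$. At $z_0=ir/2$ we have
$a-z_0^2=b$ and $U_n(b)\le e^{n\im\phi_n(z_0)}$, so by \eqref{root}
\[
0\le h_n(z_0)\le G(b)-\frac1n\log U_n(b)\le o(1).
\]
Every limit function of $(h_n)$ is thus nonnegative in $D^+$ and vanishes at
$z_0$, so it is identically zero by the minimum principle. Therefore $h_n\to0$
locally uniformly in $D$. As $\phi_n(0)=\phi(0)$, the claim follows.

In particular $\phi_n'\to\phi'$ uniformly near $0$, whence
$n\phi_n(z/n)\to cz$. By \eqref{cos},
\[
U_n\Bigl(a-\frac{z^2}{n^2}\Bigr)\to\cos cz
\]
uniformly on compact subsets of $\bC$. Comparing the coefficients of $z^{2k}$
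gives
\[
\frac{U_n^{(k)}(a)}{n^{2k}}\to\frac{k!}{(2k)!}\,c^{2k}.
\]
Since $\|U_n\|_E=1$, this proves \eqref{lower}.
\end{proof}

The form for algebraic polynomials follows in the usual way. Let
$H=\{e^{it}:a-\rho\le t\le a\}$.

\begin{corollary}[\cite{KN}]
Under the hypotheses of Theorem~\ref{thm:Markov}, algebraic polynomials $P$ of
degree at most $n$ satisfy
\[
\|P^{(k)}\|_H\le(1+o(1))\,n^{2k}\,
\frac{2^k\pi^{2k}\Omega^{2k}}{(2k-1)!!}\,\|P\|_{E_\bT}
\]
uniformly in $P$. The bound is asymptotically attained at $e^{ia}$ by a
sequence of polynomials of degree $n$, $n=1,2,\dots$.
\end{corollary}

\begin{proof}
Put $l=\lceil n/2\rceil$ and write $P(e^{it})=e^{ilt}T(t)$, so that
$\deg T\le l$. Then
\[
e^{ikt}P^{(k)}(e^{it})
=e^{ilt}\prod_{j=0}^{k-1}\Bigl(l-j-i\frac{d}{dt}\Bigr)T(t).
\]
By \eqref{upper} for the derivatives of order less than $k$,
\[
|P^{(k)}(e^{it})|=|T^{(k)}(t)|+O(n^{2k-1})\|T\|_E,\qquad t\in[a-\rho,a].
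\]
Now \eqref{upper} gives the inequality, and \eqref{lower} with $T=U_{n-l}$
gives its sharpness.
\end{proof}

\section{The higher order Bernstein-type inequality}
\label{sec:Bernstein}

In the proof above only the order $n^k$ mattered at interior points. Keeping
the constant gives the interior inequality of \cite{KN}, with no induction on
$k$. Its sharpness, also shown in \cite{KN}, is not reproved here.

\begin{theorem}[\cite{KN}]
Let $E\subset(-\pi,\pi)$ and $E_0\subset\interior E$ be compact, and let
$k\ge1$. For trigonometric polynomials $T$ of degree at most $n$,
\[
|T^{(k)}(t)|\le(1+o(1))\,n^k\bigl(2\pi\omega(t)\bigr)^k\|T\|_E ,
\qquad t\in E_0,
\]
where $o(1)\to0$ as $n\to\infty$, uniformly in $T$ and $t$.
\end{theorem}

\begin{proof}
Let $\|T\|_E=1$ and $\varepsilon>0$. By \eqref{BW} and \eqref{inner},
Lemma~\ref{lem:local} applies to $T$ at each $t\in E_0$, with a fixed $\delta$
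and with $\lambda=(1+\varepsilon)2\pi n\omega(t)$. Since $\omega$ has a
positive minimum on $E_0$, $\lambda\delta\to\infty$ uniformly in $t$. As
$\varepsilon$ is arbitrary, the assertion follows.
\end{proof}

\end{document}
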